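\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\rt}{\mathsf r}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\Rand}{\mathsf R}
\newcommand{\Det}{\mathsf D}

\title{Tight bounds for metrical service systems with contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that metrical service systems with $1$-Lipschitz transformations admit an $O(n)$-competitive randomized algorithm on every $n$-point metric space. This is optimal up to a constant factor, and the optimal deterministic ratio is $\Theta(2^n)$. Both lower bounds hold already for partial isometries of ultrametrics. These results answer a question of Bubeck, Buchbinder, Coester, and Sellke \cite{BBCS21}. Earlier work placed the randomized ratio between $\Omega((\log n)^2)$ and $O(n^2)$, and gave only a linear deterministic lower bound. Our algorithm minimizes a conditional Tsallis entropy on a tree that changes with the requests.

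The same method shows that chasing sets of size $k$ in ultrametrics has randomized competitive ratio $\Theta(k)$. For $(1+\e)$-Lipschitz transformations, it shows that the logarithm of the randomized ratio is $\Theta(\log n+n\sqrt{\e\log(2/\e)})$.
\end{abstract}

\section{Introduction}

Fix a metric space $(X,d)$ and an initial state $b_0\in X$. In a \emph{metrical service system with transformations} (T-MSS), a model due to \cite{BBCS21}, the input is a sequence of maps $\langle f_t:A_t\to X\rangle_{t\ge1}$, where each $A_t\subseteq X$ is finite and nonempty. When $f_t$ arrives, an online algorithm in state $b_{t-1}$ chooses a point $a_t\in A_t$ and pays $d(b_{t-1},a_t)$. It is then carried, free of charge, to the state $b_t:=f_t(a_t)$.

Let $\opt$ denote the least total cost of any sequence of choices. A randomized online algorithm is \emph{$C$-competitive} if there is a constant $\beta$, independent of the requests, such that on every request sequence
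\[
\E\sum_{t\ge1}d(b_{t-1},a_t)\le C\cdot\opt+\beta .
\]
It is \emph{strictly} $C$-competitive if one can take $\beta=0$. We write $\Rand(n,\alpha)$ for the supremum, over $n$-point metric spaces, of the optimal randomized ratio when every $f_t$ is $\alpha$-Lipschitz, and $\Det(n,\alpha)$ for its deterministic counterpart. A $1$-Lipschitz map is called a \emph{contraction}, and a distance-preserving map is called a \emph{partial isometry}.

If every $f_t$ is an identity map, one recovers metrical service systems \cite{CL91}, a special case of metrical task systems \cite{BLS92}. There the deterministic ratio is $n-1$ \cite{MMS90}, and the worst-case randomized ratio is $\Theta((\log n)^2)$ \cite{BCLL19,BCR23}. For transformations, it is proved in \cite{BBCS21} that
\begin{equation}\label{eq:known}
\min\{\alpha+1,\alpha^2\}^{n-2}\le\Rand(n,\alpha)\le\Det(n,\alpha)\le2\max\{2\alpha+2,6\}^{n-2}.
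\end{equation}
The lower bound says nothing at $\alpha=1$. The authors single out this case as one of their main open questions, noting that the deterministic ratio could be polynomial and the randomized ratio polylogarithmic. For partial isometries, they prove a lower bound of $2n-3$ for all deterministic algorithms, and of $\omega(n^{1.29})$ for the work function algorithm.

\paragraph{Relation to set chasing.}
The problem with identity maps and $|A_t|\le k$, in an arbitrary metric space, is known as \emph{chasing sets of size $k$}. It is equivalent to layered graph traversal \cite{FFK98}. Its deterministic ratio is $\Theta(2^k)$ \cite{FFK98,CT26}, and its randomized ratio is $\Theta(k^2)$ \cite{BCR22,BCR23}.

An instance of T-MSS with contractions can be unfolded into an instance of set chasing (Lemma~\ref{lem:unfold}). These results therefore imply $\Det(n,1)\le O(2^n)$ and $\Rand(n,1)\le O(n^2)$. The lower bounds for set chasing do not transfer in the same way, since they use spaces with far more than $k$ points.

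\paragraph{Ultrametrics.}
A metric is an \emph{ultrametric} if $d(x,z)\le\max\{d(x,y),d(y,z)\}$ for all $x,y,z$. It is shown in \cite[Thm.~4 and \S3.3]{BBCS21} that every $n$-point ultrametric is contained in an ultrametric with at most $2^{n-1}$ points in which every partial isometry extends to an isometry of the whole space. On ultrametrics, this gives a deterministic $(2^{n-1}-1)$-competitive algorithm for contractions \cite[Lem.~8]{BBCS21}, and a randomized $O(n^2)$-competitive algorithm for partial isometries.

\subsection{Tight guarantees}

Our main result determines the randomized ratio for contractions.

\begin{theorem}\label{thm:rand}
On every $n$-point metric space, T-MSS with contractions has a strictly $O(n)$-competitive randomized algorithm. For every $n\ge2$, there is an $n$-point ultrametric on which no randomized algorithm has ratio less than $n/33$, even for partial isometries. Hence $\Rand(n,1)=\Theta(n)$.
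\end{theorem}

Without randomization, the exponential upper bounds are correct.

\begin{theorem}\label{thm:det}
For every $n\ge2$ and $\eta>0$, there is an $n$-point ultrametric on which no deterministic algorithm has ratio less than $2^{n-1}-1-\eta$, even for partial isometries. Consequently, $\Det(n,1)=\Theta(2^n)$, and the supremum of the deterministic ratio over $n$-point ultrametrics is exactly $2^{n-1}-1$.
\end{theorem}

The new part of Theorem~\ref{thm:det} is the lower bound; the upper bounds are the ones discussed above. On ultrametrics, the guarantee of our randomized algorithm depends only on the size of the requests.

\begin{theorem}\label{thm:ultra}
On every ultrametric, finite or not, T-MSS with contractions and $|A_t|\le k$ has a strictly $O(k)$-competitive randomized algorithm. The worst-case randomized ratio for chasing sets of size $k$ in ultrametrics is $\Theta(k)$.
\end{theorem}

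To our knowledge, the best previous bound in terms of $k$ for ultrametrics was the general $O(k^2)$ bound of \cite{BCR22}.

\paragraph{Larger Lipschitz constants.}
We also describe the passage from linear to exponential behavior as $\alpha$ increases.

\begin{theorem}\label{thm:lip}
For all sufficiently large $n$, uniformly in $0<\e\le1$,
\[
\log\Rand(n,1+\e)=\Theta\Big(\log n+n\sqrt{\e\log(2/\e)}\Big).
\]
In particular, the ratio is polynomial in $n$ if and only if $\e\le O(n^{-2}\log n)$.
\end{theorem}

For $\alpha\ge2$, Theorem~\ref{thm:rand} reduces the gap in \eqref{eq:known} for randomized algorithms from $2^{n-1}$ to $O(n)$.

\begin{corollary}
For $\alpha\ge2$, it holds that $(\alpha+1)^{n-2}\le\Rand(n,\alpha)\le O(n)\,(\alpha+1)^{n-2}$.
\end{corollary}

\begin{proof}
The lower bound is \eqref{eq:known}. By \cite[Lem.~7]{BBCS21}, every $n$-point space $(X,d)$ carries an ultrametric $\hat d$ with $d\le\hat d\le(\alpha+1)^{n-2}d$, such that every map that is $\alpha$-Lipschitz for $d$ is a contraction for $\hat d$. Apply Theorem~\ref{thm:rand} to $(X,\hat d)$.
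\end{proof}

\subsection{Distributions on leveled trees}\label{sec:trees}

A \emph{leveled tree} is a finite tree $T$ with root $\rt$ in which each node has an integer level, the children of a node at level $i$ are at level $i-1$, and all leaves are at the same level. We write $\chi(u)$ for the set of children of $u$, and $m_u:=|\chi(u)|$. A node $u$ at level $i$ has weight $w_u:=2^i$. The distance $d_T$ between two distinct leaves is the weight of their least common ancestor.

Our algorithm maintains a leveled tree and a probability distribution $x$ on its leaves. We let $x_u$ denote the total mass of the leaves below $u$. For a vector $\xi$ on the leaves whose entries sum to zero, $\|\xi\|_T$ is the least cost of transporting $\xi_+$ to $\xi_-$ in the metric $d_T$. This is a norm.

Each level $i\in\Z$ will have a parameter $\kappa_i>0$. We put $\sigma_i:=2^i/\kappa_i$, and write $\kappa_u,\sigma_u$ for the parameters of the level of $u$. Our bounds are stated in terms of
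\[
\|\kappa\|_{(K)}:=\sup_{I\subseteq\Z,\ |I|\le K}\Big(\sum_{i\in I}\kappa_i^2\Big)^{1/2}.
\]

\subsection{Regularization and gaps between distances}

\subsubsection{Conditional Tsallis entropy}

Each leaf $\ell$ represents an offline solution, and has a value $z_\ell$ that is at most the cost of that solution. We play the distribution minimizing
\begin{equation}\label{eq:reg}
\sum_{\ell}x_\ell z_\ell+\frac56\sum_{u\text{ internal}}\sigma_ux_u\Bigg(\sum_{v\in\chi(u)}\Big(\frac{x_v}{x_u}\Big)^{6/5}-1\Bigg).
\end{equation}
Regularizing the conditional distribution at each node is the method of Coester and Lee \cite{CL19} for task systems on a fixed tree. Our movement analysis also uses their device of a bounded auxiliary potential at each node $u$, weighted by $x_u$, whose variation is absorbed by the geometric decay of the weights.

Here the tree gains and loses leaves, as in the evolving tree game of \cite{BCR22}, so we need a regularizer whose parameters do not depend on the shape of the tree. The Tsallis entropy in \eqref{eq:reg} has two useful properties. First, a child whose value exceeds that of its parent $u$ by $\sigma_u$ receives no mass, however many siblings it has. Such a child can be inserted for free. Second, a node with $m_u\ge2$ children contributes $O(\kappa_u\sqrt{m_u})$ to the competitive ratio, and a node with one child contributes nothing. These contributions add along a root-leaf path, on which $\sum_u(m_u-1)$ is less than the number of leaves.

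Polynomial weights were used for task systems in \cite{BBBT97,FM03} and for bandits in \cite{AB09}. The recursive smooth minima by which we evaluate \eqref{eq:reg} are familiar from smoothed dynamic programming \cite{MB18}.

\subsubsection{The set of distances}

In a general metric space, many short moves can take two offline solutions far apart. A move of length $r$ must then be charged at every scale above $r$. Over $n$ relevant scales, this would cost an extra factor of $n$.

In an $n$-point space, however, the distance between two solutions always belongs to a fixed finite set $\cS$. Contractions do not increase this distance, and a short move cannot carry it across a long gap in $\cS$. We show that at all but $O(n)$ scales, a constant fraction of the scale is occupied by long gaps, and that the exceptions are mild on average. A move therefore needs to be charged only at a few scales above its length. Related ideas appear in tree embeddings, where one contracts short distances at each scale \cite{Bar96} and uses the fact that $n$ points determine only $O(n)$ scales (see, e.g., \cite{CH26}).

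Section~\ref{sec:alg} analyzes the algorithm for an abstract charging scheme, which we call a gauge. Section~\ref{sec:gauges} constructs gauges, and Section~\ref{sec:lower} proves the lower bounds.

\section{The T-MSS algorithm}\label{sec:alg}

We begin with the computation performed at a single node. For $z\in\R^m$, define
\[
F(z):=\min\Big\{\langle p,z\rangle+\frac56\Big(\sum_vp_v^{6/5}-1\Big):\ p\in\R_+^m,\ \sum_vp_v=1\Big\}.
\]
Let $\lambda=\lambda(z)$ be the unique solution of $\sum_v(\lambda-z_v)_+^5=1$, and put
\[
y_v:=(\lambda-z_v)_+,\qquad q_v:=y_v^5,\qquad S_j:=\sum_vy_v^j,\qquad P:=1-\frac1{S_4}.
\]
Since $0\le y_v\le1$, we have $S_6\le S_5=1\le S_4$, and so $0\le P<1$. By the implicit function theorem, $\lambda$ is continuously differentiable, with
\begin{equation}\label{eq:dlambda}
\partial_v\lambda=y_v^4/S_4\in[0,1].
\end{equation}
Hence $q$ and $P$ are continuously differentiable as well.

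We have $z_v+q_v^{1/5}\ge\lambda$ for all $v$, with equality when $q_v>0$. These are the optimality conditions for the convex program defining $F$, so $q$ is its minimizer. Substituting $z_v=\lambda-y_v$ on the support of $q$ gives
\[
F(z)=\lambda-\frac{S_6}6-\frac56\ge\lambda-1 .
\]
Differentiating this identity gives $\partial_vF=\partial_v\lambda-(S_5\,\partial_v\lambda-y_v^5)=q_v$. Taking $p$ to be a vertex of the simplex shows that $F(z)\le\min_vz_v$. Finally, a coordinate with $z_v\ge\lambda$ contributes nothing to any of the sums above. We summarize.

\begin{lemma}\label{lem:smin}
The function $F$ satisfies $\nabla F=q$ and $F(z)\le\min_vz_v$. If $m=1$, then $F(z)=z$, $q=1$, and $P=0$. The following operations leave $F$, $P$, and the other coordinates of $q$ unchanged:
\begin{enumerate}
\item appending to $z$ a coordinate that is at least $F(z)+1$, which then has $q_v=0$;
\item removing a coordinate with $q_v=0$.
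\end{enumerate}
\end{lemma}

\subsection{Nested smooth minima}\label{sec:nested}

Let $T$ be a leveled tree with a value $z_\ell$ at each leaf. Working upward, define for each internal node $u$
\[
z^{(u)}:=(z_v/\sigma_u)_{v\in\chi(u)},\qquad z_u:=\sigma_uF(z^{(u)}),\qquad(q_v)_{v\in\chi(u)}:=q(z^{(u)}),\qquad P_u:=P(z^{(u)}).
\]
The distribution $x$ is given by $x_\rt:=1$ and $x_v:=x_uq_v$ for $v\in\chi(u)$. Lemma~\ref{lem:smin} and the chain rule give
\begin{equation}\label{eq:basic}
z_u\le z_\ell\ \text{ whenever $\ell$ is a leaf below $u$},\qquad\qquad\frac{\partial z_\rt}{\partial z_\ell}=x_\ell .
\end{equation}
We will use the auxiliary potential
\[
\Psi:=\sum_{u\text{ internal}}w_ux_uP_u\ge0 .
\]

The tree is modified by two operations.

\paragraph{Insertion.}
Given a leaf $\ell$ and an internal ancestor $u$ of $\ell$, attach to $u$ a new path ending in a new leaf of value $z_\ell+\sigma_u$. By \eqref{eq:basic}, the new child of $u$ has value at least $z_u+\sigma_u$. By Lemma~\ref{lem:smin}, the new nodes have no mass, and $x$, $z_\rt$, and $\Psi$ do not change.

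\paragraph{Deletion.}
Given a leaf $\ell$ that is not the only leaf, let $u$ be its lowest ancestor with at least two children. Let $v$ be the child of $u$ on the path to $\ell$, so that $z_v=z_\ell$. Raise $z_\ell$ until $q_v=0$. This happens at the latest when $z_\ell$ exceeds the value of another child of $u$ by $\sigma_u$. Then remove the path from $v$ to $\ell$. By Lemma~\ref{lem:smin}, the removal does not change $x$, $z_\rt$, or $\Psi$.

\medskip
Thus $x$ moves only while the value of a leaf is being raised. The next lemma bounds this movement, and is proved in Section~\ref{sec:movement}.

\begin{lemma}[Movement bound]\label{lem:movement}
Suppose that $T$ has at most $K$ leaves, and that raising the value of one leaf changes $(x,z_\rt,\Psi)$ to $(x',z'_\rt,\Psi')$. Then
\[
\|x'-x\|_T\le13\sqrt{2K}\,\|\kappa\|_{(K)}\,(z'_\rt-z_\rt)+\Psi-\Psi' .
\]
\end{lemma}

\subsection{Lineages and gauges}

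Put $A_0:=\{b_0\}$, $f_0(b_0):=b_0$, and $\len(0,b_0):=0$. For $t\ge1$ and $a\in A_t$, let
\[
\len(t,a):=\min_{a'\in A_{t-1}}\big[\len(t-1,a')+d(f_{t-1}(a'),a)\big].
\]
Choose a minimizer $a'$, call $(t-1,a')$ the \emph{predecessor} of $(t,a)$, and put $r(t,a):=d(f_{t-1}(a'),a)$. All of this can be computed online, and after $t$ requests, $\opt=\min_{a\in A_t}\len(t,a)$.

Joining each pair $(t,a)$ to its predecessor by an edge of length $r(t,a)$ gives a shortest-path tree, as in \cite{FFK98}. It yields the reduction mentioned in the introduction.

\begin{lemma}\label{lem:unfold}
A deterministic (respectively, randomized) $C$-competitive algorithm for chasing sets of size $k$ in the sequence space $\ell_1$ gives one for T-MSS with contractions and $|A_t|\le k$.
\end{lemma}

\begin{proof}
Let $\delta$ be the path distance in the shortest-path tree. By induction on $t$ and the triangle inequality,
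\[
\delta((t,a),(t,a'))\ge d(a,a')\ge d(f_t(a),f_t(a')).
\]
It follows that $\delta((t-1,a'),(t,a))\ge d(f_{t-1}(a'),a)$ for all $a'\in A_{t-1}$ and $a\in A_t$. Embed $\delta$ isometrically into $\ell_1$, online, by using a new coordinate for each edge. At time $t$, request the image of $\{t\}\times A_t$. This instance has optimum at most $\opt$, and any way of serving it gives a solution to the T-MSS instance that costs no more.
\end{proof}

To do better, we use the geometry of $X$. Let $\cF$ be the family of permitted requests. A \emph{pair history} starts with two tokens at the same point of $X$ and consists of finitely many steps. In each step, either one token jumps to another point, or a map in $\cF$ whose domain contains both tokens is applied to both.

A \emph{gauge} for $(X,\cF)$ consists of numbers $\kappa_i>0$ and functions $\gamma_i:(0,\infty)\to[0,1]$, for $i\in\Z$, such that $\lim_{i\to\infty}\gamma_i(r)=0$ for every $r$, and the following hold.
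\begin{itemize}
\item[(G1)] For every $i$, if the lengths $r_1,r_2,\ldots$ of the jumps of each token in a pair history satisfy $\sum_j\gamma_i(r_j)<1$, then the tokens end at distance at most $2^i$.
\item[(G2)] For every $r>0$, we have $\sum_{i\in\Z}\sigma_{i+1}\gamma_i(r)\le r$, where $\sigma_i=2^i/\kappa_i$.
\end{itemize}
Note that if $r$ is a distance in $X$ and $2^i<r$, then (G1) forces $\gamma_i(r)=1$.

\subsection{The algorithm and its competitive ratio}

\begin{theorem}\label{thm:technical}
Suppose that $(X,\cF)$ has a gauge $(\kappa_i,\gamma_i)_{i\in\Z}$. Then T-MSS with requests from $\cF$ and $|A_t|\le k$ has a strictly $26\sqrt k\,\|\kappa\|_{(2k)}$-competitive randomized algorithm.
\end{theorem}

We maintain a leveled tree in which each leaf $\ell$ has a value $z_\ell$, a location in $X$, and counters $g_i(\ell)\in[0,1)$ for $i\in\Z$. After round $t$, the leaves correspond bijectively to the pairs $(t,a)$ with $a\in A_t$, and the leaf of $(t,a)$ is located at $f_t(a)$. Initially the tree is a path, and its leaf has location $b_0$, value zero, and all counters zero. Round $t$ has three steps.

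\begin{enumerate}
\item For each $a\in A_t$, let $\ell$ be the leaf of the predecessor of $(t,a)$, and let $r:=r(t,a)$. If $r=0$, then $\ell$ also becomes the leaf of $(t,a)$; for a given $\ell$, this happens for at most one $a$. If $r>0$, let
\[
j:=\max\{i\in\Z:\ g_i(\ell)+\gamma_i(r)\ge1\}.
\]
Perform an insertion with $\ell$ and its ancestor at level $j+1$. The new leaf $\ell'$ is the leaf of $(t,a)$, is located at $a$, and has
\[
z_{\ell'}=z_\ell+\sigma_{j+1},\qquad
g_i(\ell'):=\begin{cases}0&i\le j,\\ g_i(\ell)+\gamma_i(r)&i>j.\end{cases}
\]
We say that $\ell'$ is \emph{spawned} from $\ell$ by a jump of length $r$.
\item Delete, one at a time, the leaves that are not assigned to a pair $(t,a)$.
\item Apply $f_t$ to the location of every leaf.
\end{enumerate}

The index $j$ exists. Indeed, $\gamma_i(r)=1$ for all small $i$, while $g_i(\ell)+\gamma_i(r)$ is at most the sum of $\gamma_i$ over a fixed finite list of jumps, which tends to zero as $i\to\infty$. For a given finite input, we take the range of levels of the tree large enough to include all the levels $j$ and $j+1$ that occur. Levels on which every node has a single child do not affect $x$, so the algorithm need not know this range in advance.

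The two properties of a gauge give the next two lemmas.

\begin{lemma}\label{lem:dominate}
At the end of Step 1, the distance in $X$ between the locations of any two leaves is at most their distance in $d_T$.
\end{lemma}

\begin{proof}
Consider two distinct leaves whose least common ancestor $u$ is at level $i$. When $u$ was created, there was a single leaf $\ell_0$ below it. Every leaf $\ell'$ that later appeared below $u$ was attached to $u$ or to a descendant of $u$, and hence had $j<i$. Such a leaf was therefore spawned from a leaf $\ell$ below $u$, and $g_i(\ell')=g_i(\ell)+\gamma_i(r)$, where $r$ is the length of the jump.

Thus each of our two leaves is reached from $\ell_0$ by a chain of spawns, whose jumps satisfy $\sum\gamma_i(r)<1$. Start two tokens at the location that $\ell_0$ had when it was created, and let them follow these two chains. During every Step 3, each token is at the location of a surviving leaf, and so lies in the domain of the request. This is a pair history, and (G1) bounds the final distance by $2^i=w_u$.
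\end{proof}

\begin{lemma}\label{lem:value}
At the end of every round, $z_\rt\le\opt$.
\end{lemma}

\begin{proof}
Put $Z(\ell):=z_\ell+\sum_i\sigma_{i+1}g_i(\ell)$. Suppose that $\ell'$ is spawned from $\ell$ by a jump of length $r$. Then $g_i(\ell')\le g_i(\ell)+\gamma_i(r)$ for all $i$, and $g_j(\ell')+1\le g_j(\ell)+\gamma_j(r)$. Hence, by (G2),
\[
Z(\ell')\le Z(\ell)+\sum_i\sigma_{i+1}\gamma_i(r)\le Z(\ell)+r .
\]
Step 2 does not change the values of surviving leaves. By induction, the leaf $\ell$ of $(t,a)$ satisfies $z_\ell\le Z(\ell)\le\len(t,a)$ at the end of round $t$. Now apply \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
The tree and the distribution $x$ are determined by the requests. The randomized algorithm holds a random leaf with law $x$, and its state is the location of that leaf.

In round $t$, let $T$ be the tree at the end of Step 1, and let $x$ and $x'$ be the distributions before and after Step 2. The algorithm chooses its next leaf according to an optimal coupling of $x$ and $x'$ for $d_T$. That leaf is located at a point of $A_t$, so this serves the request. By Lemma~\ref{lem:dominate}, the expected cost is at most $\|x'-x\|_T$. This in turn is at most the sum of the transportation costs of the individual deletions.

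The tree never has more than $2k$ leaves, and $z_\rt$ and $\Psi$ change only when a leaf is raised. Both are initially zero, and $\Psi\ge0$ throughout. Summing Lemma~\ref{lem:movement} over all deletions therefore bounds the total expected cost by $26\sqrt k\,\|\kappa\|_{(2k)}$ times the final value of $z_\rt$. Lemma~\ref{lem:value} completes the proof.
\end{proof}

\begin{remark}[Service costs]
Suppose that the algorithm must also pay $c_t(a_t)$, for a function $c_t:A_t\to\R_+$ that arrives with $f_t$. Add $c_t(a)$ in the definition of $\len(t,a)$, and at the end of Step 2 raise the leaf of $(t,a)$ by $c_t(a)$. The movement bound and Lemma~\ref{lem:value} hold as before. Moreover, $z_\rt$ is a concave function of the leaf values, with gradient $x$, so the expected service cost in a round is at most the increase in $z_\rt$. The total expected service cost is thus at most $\opt$.
\end{remark}

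\subsection{Movement analysis}\label{sec:movement}

We now prove Lemma~\ref{lem:movement}, starting with a single node. When $z_v$ increases, mass leaves $v$ at a rate of order $y_v^4$, whereas $F$ increases only at rate $y_v^5$. The potential $P$ pays for the difference when $y_v$ is small.

\begin{lemma}\label{lem:local}
For $z\in\R^m$ and every coordinate $v$, we have $\partial_vq_{v'}\ge0$ for $v'\ne v$, and
\[
-2\,\partial_vq_v+\partial_vP\le13\sqrt m\;q_v .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dlambda}, we have $\partial_vq_{v'}=5y_{v'}^4\,\partial_v\lambda\ge0$ for $v'\neq v$, and
\[
-\partial_vq_v=5y_v^4(1-\partial_v\lambda)\le5y_v^4,\qquad
\partial_vP=\frac{\partial_vS_4}{S_4^2}=\frac4{S_4^2}\Big(\frac{S_3\,y_v^4}{S_4}-y_v^3\Big).
\]
Put $B:=10+4S_3/S_4^3$. The AM--GM inequality gives $By_v\le4/S_4^2+(BS_4y_v)^2/16$, and hence
\[
-2\,\partial_vq_v+\partial_vP\le y_v^3\Big(By_v-\frac4{S_4^2}\Big)\le\frac{(BS_4)^2}{16}\,q_v .
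\]
By H\"older's inequality, $S_4\le m^{1/5}$ and $S_3\le m^{1/4}S_4^{3/4}$. Since $S_4\ge1$, it follows that
\[
BS_4=10S_4+4S_3/S_4^2\le14\,m^{1/4}.
\]
The lemma follows because $14^2/16<13$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:movement}]
Raise $z_\ell$ at unit speed, and denote time derivatives by dots. Let $\ell=u_0,u_1,\ldots,u_H=\rt$ be the path to the root. The conditional distributions, and the numbers $P_u$, change only at $u_1,\ldots,u_H$. At $u_j$, the only child whose value changes is $u_{j-1}$. By the chain rule, $\dot z_{u_{j-1}}=q_{u_0}\cdots q_{u_{j-2}}\ge0$, where the empty product is $1$. Therefore
\begin{equation}\label{eq:chain}
x_{u_j}\,q_{u_{j-1}}\,\dot z_{u_{j-1}}=x_\ell=\dot z_\rt\qquad(1\le j\le H).
\end{equation}

For a node $v$ in the subtree rooted at $c$, let $x_{v|c}$ be the product of the $q$-values on the path from $c$ to $v$, with $c$ excluded. If $v$ lies in the subtree rooted at a child $c$ of $u_j$, set
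\[
\xi^j_v:=x_{u_j}\,\dot q_c\,x_{v|c},
\]
and set $\xi^j_v:=0$ for all other $v$. The product rule gives $\dot x_v=\sum_j\xi^j_v$.

The numbers $\dot q_c$ for $c\in\chi(u_j)$ sum to zero, and by Lemma~\ref{lem:local} only $\dot q_{u_{j-1}}$ can be negative. Thus, on each level below $u_j$, the entries of $\xi^j$ sum to zero and their positive parts sum to
\[
\mu_j:=-x_{u_j}\,\dot q_{u_{j-1}}\ge0 .
\]
The leaves below $u_j$ have diameter at most $w_{u_j}$, so
\[
\|\dot x\|_T\le\sum_jw_{u_j}\mu_j .
\]
Since $0\le P_u\le1$, and the weights of the levels below $u_j$ sum to at most $w_{u_j}$, we also have
\[
\dot\Psi=\sum_jw_{u_j}x_{u_j}\dot P_{u_j}+\sum_j\sum_{u\text{ internal}}w_uP_u\xi^j_u\le\sum_jw_{u_j}\big(x_{u_j}\dot P_{u_j}+\mu_j\big).
\]

Let $I:=\{j:m_{u_j}\ge2\}$. For $j\notin I$, both $\mu_j$ and $\dot P_{u_j}$ vanish. Adding the last two displays, and then using Lemma~\ref{lem:local} and \eqref{eq:chain}, we obtain
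\begin{align*}
\|\dot x\|_T+\dot\Psi&\le\sum_{j\in I}w_{u_j}x_{u_j}\big(-2\dot q_{u_{j-1}}+\dot P_{u_j}\big)\\
&\le13\sum_{j\in I}w_{u_j}x_{u_j}\sqrt{m_{u_j}}\;q_{u_{j-1}}\frac{\dot z_{u_{j-1}}}{\sigma_{u_j}}
=13\,\dot z_\rt\sum_{j\in I}\kappa_{u_j}\sqrt{m_{u_j}} .
\end{align*}
The subtrees hanging off the path are disjoint, and each contains a leaf, so $\sum_j(m_{u_j}-1)<K$. Hence $|I|\le K$ and $\sum_{j\in I}m_{u_j}\le2K$. The nodes $u_j$ lie on distinct levels, so the Cauchy--Schwarz inequality bounds the last sum by $\sqrt{2K}\,\|\kappa\|_{(K)}$. Integrating over time proves the lemma.
\end{proof}

\section{Construction of gauges}\label{sec:gauges}

Suppose first that $X$ is an ultrametric and that $\cF$ consists of contractions. Take $\gamma_i(r):=\mathbf 1\{r>2^i\}$ and $\kappa_i:=4$. Two tokens within distance $2^i$ remain so after a contraction, and also after a jump of length at most $2^i$. This gives (G1), and (G2) holds because $\sum_{i:2^i<r}2^{i-1}\le r$. Since $\|\kappa\|_{(2k)}=4\sqrt{2k}$, Theorem~\ref{thm:technical} gives the upper bound in Theorem~\ref{thm:ultra}.

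For the rest of this section, $X$ is an arbitrary $n$-point metric space, and
\[
\cS:=\{d(p,p'):p,p'\in X\}.
\]

\subsection{Counting distances}

We use the farthest-point ordering \cite{Gon85}. Choose $p_1$ arbitrarily. For $j\ge2$, let $p_j$ maximize the distance to $\{p_1,\ldots,p_{j-1}\}$, and let $\rho_j$ be this distance. With $\rho_1:=\infty$, we have $\rho_1\ge\rho_2\ge\cdots\ge\rho_n$. Define
\[
N(s,s'):=|\{j\ge2:\ s<\rho_j\le s'\}|.
\]

\begin{lemma}\label{lem:count}
For $0<s\le M$, the set $\cS\cap[0,M]$ can be covered by $(N(s,6M)+1)^2$ closed intervals of length $4s$.
\end{lemma}

\begin{proof}
Every point of $X$ is within distance $s$ of $Y:=\{p_j:\rho_j>s\}$. Hence every element of $\cS\cap[0,M]$ is within $2s$ of a distance between points of $Y$, and that distance is at most $M+2s\le3M$. It suffices to count such distances.

Call $p_j$ \emph{coarse} if $\rho_j>6M$. Exactly $N:=N(s,6M)$ points of $Y$ are not coarse. Distinct coarse points are more than $6M$ apart, so every point is within $3M$ of at most one coarse point. Thus $Y$ has at most $\binom N2+N$ pairs of distinct points at distance at most $3M$. Including the distance zero gives at most $(N+1)^2$ values.
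\end{proof}

\subsection{Contractions}

For $i\in\Z$, let $h_i$ be the least integer $h\ge1$ such that
\begin{equation}\label{eq:h}
10\,\big(N(2^{i-h},2^{i+3})+1\big)^2\le2^h .
\end{equation}
It exists because $N(\cdot,\cdot)<n$. Define
\begin{equation}\label{eq:gauge}
s_i:=2^{i-h_i},\qquad\gamma_i(r):=\min\big\{1,\ 2^{2-i}(r-s_i)_+\big\},\qquad\kappa_{i+1}:=18h_i^2 .
\end{equation}
Thus jumps of length at most $s_i$ are not charged at level $i$, however many of them there are.

\begin{lemma}\label{lem:gauge}
The definitions \eqref{eq:gauge} give a gauge for the family of all contractions.
\end{lemma}

\begin{proof}
Clearly $\gamma_i(r)\to0$ as $i\to\infty$. To prove (G1), fix $i$ and let $U:=\bigcup_{\delta\in\cS}[\delta,\delta+s_i]$. Let $\varphi(t)$ be the Lebesgue measure of $[0,t]\setminus U$. By Lemma~\ref{lem:count} and \eqref{eq:h}, the set $U\cap[0,2^i]$ has measure at most
\[
5s_i\big(N(s_i,2^{i+3})+1\big)^2\le2^{i-1}.
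\]
Hence $\varphi(2^i)\ge2^{i-1}$.

Consider a pair history, and let $\delta\in\cS$ be the current distance between the tokens. Initially $\varphi(\delta)=0$. A contraction does not increase $\varphi(\delta)$, because $\varphi$ is nondecreasing. Since $[\delta,\delta+s_i]\subseteq U$, a jump of length $r$ increases $\varphi(\delta)$ by at most
\[
\varphi(\delta+r)-\varphi(\delta)\le(r-s_i)_+ .
\]
If the jumps of a token satisfy $\sum\gamma_i(r)<1$, then they satisfy $\sum(r-s_i)_+<2^{i-2}$. If this holds for both tokens, then at the end $\varphi(\delta)<2^{i-1}\le\varphi(2^i)$, and so $\delta<2^i$.

For (G2), the levels with $2^i\le r$ contribute at most $\sum_{i:2^i\le r}2^{i+1}/18\le4r/18$. Now let $i$ be the $b$-th smallest level with $2^i>r$, so that $2^i>2^{b-1}r$. If $\gamma_i(r)>0$, then $r>2^{i-h_i}$, which implies $h_i\ge b$. This level therefore contributes at most
\[
\frac{2^{i+1}}{18b^2}\cdot2^{2-i}r=\frac{8r}{18b^2}.
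\]
Since $4+8\sum_{b\ge1}b^{-2}<18$, we obtain (G2).
\end{proof}

\begin{lemma}\label{lem:norm}
The parameters \eqref{eq:gauge} satisfy $\|\kappa\|_{(2n)}\le O(\sqrt n)$.
\end{lemma}

\begin{proof}
Suppose that $h_i=h\ge7$, and put $N:=N(2^{i-h+1},2^{i+3})$. By minimality of $h_i$, we have $(N+1)^2>2^h/20>1$. Hence $N\ge1$, and
\[
N\ge(N+1)/2\ge2^{h/2}/9 .
\]
For fixed $h$, each $\rho_j$ with $j\ge2$ lies in $(2^{i-h+1},2^{i+3}]$ for exactly $h+2$ values of $i$. So at most $9(h+2)2^{-h/2}n$ levels have $h_i=h$. It follows that
\[
\|\kappa\|_{(2n)}^2\le18^2\Big(2n\cdot6^4+9n\sum_{h\ge7}(h+2)h^42^{-h/2}\Big)\le O(n).\qedhere
\]
\end{proof}

Theorem~\ref{thm:technical} with $k=n$, together with Lemmas~\ref{lem:gauge} and~\ref{lem:norm}, proves the upper bound in Theorem~\ref{thm:rand}.

\subsection{Lipschitz maps}

When the requests are $(1+\e)$-Lipschitz, we need gaps in $\cS$ that the requests themselves cannot cross. For $0<\e\le1$, put
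\[
L:=\lceil\log_2(2/\e)\rceil,\qquad J:=\lceil25n\sqrt{\e L}\,\rceil+L .
\]

\begin{lemma}\label{lem:gap}
For every $b>0$, there is an $a\in[b,2^Jb]$ such that $\cS\cap(a,(1+\e)a]=\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. Let $W:=\lfloor J/L\rfloor\ge25n\sqrt{\e/L}$, and consider the $W$ intervals $[B,2^LB]$, where $B=2^{tL}b$ and $0\le t<W$.

Fix one of them. Since $\log_2(1+\e)\le3\e/2$, it contains at least $\max\{1,L/(3\e)\}$ of the numbers $a=(1+\e)^{2u}B$ with $u=0,1,\ldots$. For each such $a$, choose an element of $\cS\cap(a,(1+\e)a]$. The chosen distances, together with $0$, lie in $[0,2^{L+1}B]$ and are pairwise more than $\e B$ apart. By Lemma~\ref{lem:count} with $s=\e B/4$, the number $N:=N(\e B/4,\,12\cdot2^LB)$ satisfies
\[
(N+1)^2\ge\max\{2,L/(3\e)\}.
\]
Hence $N\ge1$ and $N\ge\frac12\sqrt{L/(3\e)}$.

The radii counted by $N$ lie in $(2^{-L-1}B,2^{L+4}B]$. As $2L+5\le7L$, each radius is counted for at most seven of the $W$ intervals. Therefore $W\le14\sqrt3\,n\sqrt{\e/L}<25n\sqrt{\e/L}$, a contradiction.
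\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lip}]
Take $\gamma_i(r):=\mathbf 1\{r>\e2^{i-J}\}$ and $\kappa_i:=2^{J+2}/\e$. Summing a geometric series gives (G2).

For (G1), let $a\in[2^{i-J},2^i]$ be given by Lemma~\ref{lem:gap}, and suppose that two tokens are within distance $a$. After a $(1+\e)$-Lipschitz map, or after a jump of length at most $\e2^{i-J}\le\e a$, their distance is at most $(1+\e)a$. Since it belongs to $\cS$, it is again at most $a$. This proves (G1).

Theorem~\ref{thm:technical} now gives $\Rand(n,1+\e)\le O(n2^J/\e)$. For $\e\ge n^{-2}$, the logarithm of this bound is $O(\log n+n\sqrt{\e\log(2/\e)})$. For smaller $\e$, use $\Rand(n,1+\e)\le\Rand(n,1+n^{-2})\le n^{O(1)}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Recursive lower bounds for task systems usually join several copies of a smaller space. With transformations, one copy and one distant point suffice. The distant point stores the solutions that are currently idle, and a partial isometry exchanges them with the active ones.

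\subsection{Deterministic algorithms}

We compare the algorithm with a family of offline solutions, as in the $k$-taxi lower bound of \cite{CK19}. The underlying doubling recursion goes back to \cite{FFK98}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We may assume that the algorithm is \emph{lazy}, in that it does not move when its state lies in $A_t$. Indeed, one can simulate any algorithm, and move to its choice $a_t$ only when forced to move. Contractions do not increase the distance between the real and simulated states. Using that distance as a potential shows that the lazy version costs no more.

Let $L>1$, and give $X=\{p_0,\ldots,p_{n-1}\}$ the ultrametric $d(p_i,p_j):=L^{\max\{i,j\}}$ for $i\ne j$. The requests come in phases, and the algorithm starts each phase at $p_0$. The first request of a phase is the identity on $X\setminus\{p_0\}$. The algorithm moves to some $p_j$ and pays $L^j$. The second request has domain $\{p_0,p_j,p_{j+1},\ldots,p_{n-1}\}$; it exchanges $p_0$ with $p_j$ and fixes the other points. This is a partial isometry, and it returns the algorithm to $p_0$.

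We maintain $2^{n-1}-1$ offline solutions, such that $2^{i-1}$ of them serve the first request of each phase at $p_i$, for $1\le i<n$. Reaching this configuration initially has a fixed cost. To serve the second request, the $2^{j-1}-1$ solutions at $p_1,\ldots,p_{j-1}$ move to $p_0$, and so does one solution at $p_j$. After the exchange, there are $2^{j-1}$ solutions at $p_j$ and $2^{j-1}-1$ at $p_0$. The latter restore the configuration when they serve the next request. The combined cost of all these moves is at most
\[
L^j+2(2^{j-1}-1)L^{j-1}\le(1+2^n/L)\,L^j .
\]
Averaging over the offline solutions, and letting the number of phases grow, shows that the competitive ratio is at least $(2^{n-1}-1)/(1+2^n/L)$. Now take $L$ large.

The bound $\Det(n,1)\le O(2^n)$ follows from Lemma~\ref{lem:unfold} and the deterministic $O(2^k)$-competitive algorithm for chasing sets of size $k$ in any metric space \cite[Thm.~1]{CT26}. The upper bound for ultrametrics is the result of \cite{BBCS21} quoted in the introduction.
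\end{proof}

\subsection{Randomized algorithms}

Here two offline solutions receive costs at random, and the adversary keeps the one that received less. Such fluctuation arguments are used for task systems in \cite{BKRS00,BCR23}.

\begin{lemma}\label{lem:lower}
For every $n\ge2$, there are an $n$-point ultrametric $X_n$, a point $o\in X_n$, a number $c>0$, and a distribution $\cD_n$ on sequences of partial isometries of $X_n$, such that the following hold for the initial state $o$.
\begin{enumerate}
\item All the sequences have the same finite length, and their last request has range $\{o\}$.
\item $\E[\opt]\le c$.
\item Every deterministic online algorithm has expected cost at least $(1+\frac{n-2}{33})\,c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=2$, take two points $o,p$ at distance $1$, the single request $p\mapsto o$, and $c=1$.

Suppose that $X_n$, $c$, and $\cD_n$ are given. Let $a$ be the least expected cost of a deterministic online algorithm against $\cD_n$, and put $R:=a/c\ge1$. Let $b$ be the length of the sequences times the diameter of $X_n$, so that every way of serving one sequence within $X_n$ costs at most $b$. Define
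\[
M:=\lceil b/a\rceil,\qquad L:=2Ma,\qquad Q:=\lceil128R^2\rceil .
\]
Form the ultrametric $X_{n+1}$ by adding a point $p$ at distance $L$ from every point of $X_n$. Each partial isometry of $X_n$ extends to one of $X_{n+1}$ by adding $p$ to its domain as a fixed point.

A sequence from $\cD_{n+1}$ consists of $Q$ independent phases and a final request. A phase begins with a request on $\{o,p\}$ which, according to a fair coin, is either the identity or the exchange of $o$ and $p$. It continues with $M$ independent sequences from $\cD_n$, extended to fix $p$. Every solution is at $o$ or $p$ at the end of a phase.

\medskip\noindent\emph{Offline cost.}
Consider two solutions. The first starts at $o$, and the second pays $L$ to start at $p$. Otherwise, neither moves on the first request of a phase. After that request, the solution at $o$ is \emph{active} and serves the $M$ sequences optimally within $X_n$, while the other stays at $p$. The number $H$ of phases in which the first solution is active is binomial with parameters $Q$ and $1/2$, and it is independent of the sequences drawn from $\cD_n$.

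The final request has a one-point domain, namely the position of the solution that was active less often (the first solution, in case of a tie). It maps that point to $o$. Khintchine's inequality \cite{Sza76} gives $\E|H-Q/2|\ge\sqrt{Q/8}\ge4R$. Since $L=2RMc$,
\[
\E[\opt]\le L+Mc\,\E\min\{H,Q-H\}\le Mc\,(Q/2-2R)=:c' .
\]

\medskip\noindent\emph{Online cost.}
We claim that an online algorithm that begins the $M$ sequences of a phase at $o$ pays at least $Ma$ in expectation to serve them. If it never moves to $p$, then it begins each sequence at $o$, and the claim follows from the definition of $a$. Otherwise, modify it as follows. At the first time it would pay $L$ to move to $p$, let it instead finish the current sequence arbitrarily within $X_n$, and use an optimal online strategy on each remaining sequence. The conditional expected cost of doing so is at most $b+(M-1)a\le L$. The modified algorithm never moves to $p$ and costs no more in expectation, which proves the claim.

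Now condition on the history before a phase. With probability $1/2$, the first request of the phase maps the algorithm's current state to $o$. In that case, the algorithm either moves and pays $L\ge Ma$, or it begins the $M$ sequences at $o$. Its total expected cost is therefore at least $QMa/2$. Finally, $Q\le129R^2$, so
\[
\frac{QMa/2}{c'}=\frac R{1-4R/Q}\ge R+\frac{4R^2}Q\ge R+\frac1{33}.\qedhere
\]
\end{proof}

Concatenating many independent sequences from $\cD_n$ makes any additive constant negligible. By Yao's principle, the randomized ratio on $X_n$ is at least $1+\frac{n-2}{33}\ge\frac n{33}$. This completes the proof of Theorem~\ref{thm:rand}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ultra}]
Let $\hat X\supseteq X_k$ be an ultrametric in which every partial isometry extends to an isometry of the whole space, as provided by \cite{BBCS21}. Given partial isometries $f_t:A_t\to X_k$, choose extensions $\hat f_t$, and put $G_0:=\mathrm{id}$ and $G_t:=\hat f_t\circ G_{t-1}$. The sets $G_{t-1}^{-1}(A_t)$ have size at most $k$ and can be computed online. For any choices $a_t\in A_t$, with $a_0=b_0$ and $G_{-1}:=\mathrm{id}$,
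\[
d\big(G_{t-2}^{-1}(a_{t-1}),\,G_{t-1}^{-1}(a_t)\big)=d\big(f_{t-1}(a_{t-1}),\,a_t\big).
\]
Solutions for chasing these sets in $\hat X$ thus correspond to solutions of the T-MSS instance with the same cost. The lower bound of $k/33$ carries over.
\end{proof}

\subsection{Lipschitz maps}

We use the amplification argument of \cite[\S3.4]{BBCS21}. Suppose that $X$ contains pairs $(p_t,p'_t)$ at distances $\delta_t>0$, for $0\le t\le Q$, such that $\delta_{t+1}\le(1+\e)\delta_t$. Start at $p_0$, and request the maps $(p_t,p'_t)\mapsto(p_{t+1},p'_{t+1})$ in order. Then choose one of $p_Q,p'_Q$ uniformly at random, and request the map sending that single point to $p_0$. Any online algorithm pays $\delta_Q/2$ in expectation on the last request, while $\E[\opt]\le\delta_0/2$. The sequence can be repeated, so the randomized ratio on $X$ is at least $\delta_Q/\delta_0$.

It remains to realize a long chain of distances with few points.

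\begin{lemma}\label{lem:chain}
Let $l\ge1$ and $J>l$ be integers, and let $m:=2^l$. There is a metric on $Jm$ points whose distances include
\[
2^i\Big(1+\frac t{lm^2}\Big)\qquad\text{for all integers }l\le i<J\text{ and }0\le t<lm^2 .
\]
\end{lemma}

\begin{proof}
The points are the pairs $(i,a)$ with $0\le i<J$ and $0\le a<m$; call $i$ the \emph{rank} of the point. For $i\ge l$, let $\beta_i$ be a bijection from the points of ranks $i-l,\ldots,i-1$ onto $\{0,\ldots,lm-1\}$, extended by zero to all other points. For $i<l$, let $\beta_i:=0$. Distinct points of rank $i$ are at distance $2^i$. For a point $p$ of rank less than $i$, set
\[
d\big((i,a),p\big):=2^i\Big(1+\frac am+\frac{\beta_i(p)}{lm^2}\Big).
\]
All the required distances occur, and a pair whose larger rank is $i$ has its distance in $[2^i,2^{i+1})$.

To check the triangle inequality, take three distinct points whose largest rank is $i$. If at least two of them have rank $i$, then all three distances lie in $[2^i,2^{i+1})$, and the inequality holds. Otherwise, let $p$ have rank $i$, and let $j<i$ be the larger rank of the other two points $p',p''$. Then $d(p',p'')<2^i$ is the shortest side. The difference $|d(p,p')-d(p,p'')|$ is zero if $j<i-l$. If $j\ge i-l$, it is less than $2^i/m\le2^j\le d(p',p'')$.
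\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lip}]
By Theorem~\ref{thm:rand},
\begin{equation}\label{eq:lb1}
\log_2\Rand(n,1+\e)\ge\log_2(n/33).
\end{equation}
This suffices if $\e<n^{-2}$, so assume that $\e\ge n^{-2}$.

Let $l\ge1$ be the least integer with $l4^l\ge1/\e$, and put $m:=2^l$. Minimality gives $lm^2\le8/\e$ and $l\le1+\log_2n$. Also $8^l\ge2l4^l\ge2/\e$, so $l\ge\frac13\log_2(2/\e)$. Hence
\[
m^2\le\frac{24}{\e\log_2(2/\e)}.
\]

Let $J:=\lfloor n/m\rfloor$. If $J>l$, take the metric of Lemma~\ref{lem:chain} and add unused points until there are $n$. It has a chain of distances from $2^l$ to $2^{J-1}$ with consecutive ratios at most $1+1/(lm^2)\le1+\e$. Thus $\Rand(n,1+\e)\ge2^{J-1-l}$, and this bound is trivial if $J\le l$. Therefore
\begin{equation}\label{eq:lb2}
\log_2\Rand(n,1+\e)\ge\frac nm-l-2\ge\frac n5\sqrt{\e\log_2(2/\e)}-\log_2n-3 .
\end{equation}
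Adding \eqref{eq:lb2} to twice \eqref{eq:lb1} proves the lower bound for all sufficiently large $n$.
\end{proof}

\end{document}
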